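\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newenvironment{thm}{\subsection{}\textbf{Theorem.}\em}{\smallskip}
\newenvironment{cor}{\subsection{}\textbf{Corollary.}\em}{\smallskip}
\newenvironment{lem}{\subsection{}\textbf{Lemma.}\em}{\smallskip}
\newenvironment{eg}{\subsection{}\textbf{Example.}}{\smallskip}
\newenvironment{pf}{\par\noindent\textbf{Proof.}}{\hfill$\Box$\par\smallskip}

\newcommand\hilb{\mathcal H}
\newcommand\bofh{\mathcal B(\mathcal H)}
\newcommand\cK{\mathcal K}
\newcommand\cR{\mathcal R}
\newcommand\bbC{\mathbb C}
\newcommand\bbM{\mathbb M}
\newcommand\bbR{\mathbb R}
\newcommand\bbT{\mathbb T}
\newcommand\ol{\overline}
\newcommand\eps{\varepsilon}
\newcommand\iu{\mathrm i}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

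\begin{document}

\title{The off-diagonal corners of a prescribed normal operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcoux, Radjavi and Zhang showed that for $1\le j,k\le n/2$, some normal $n\times n$ matrix has off-diagonal corners of ranks $j$ and $k$. We determine which pairs of ranks occur for \emph{each} normal matrix, and which pairs of non-zero ranks occur for each normal operator on a separable Hilbert space. This characterises the almost reductive normal operators and answers the questions raised by those authors. We also construct normal $2n\times 2n$ matrices whose corners have ranks $1$ and $n$, and whose corner norms differ by a factor of at least $\sqrt n/25$. This order of growth is optimal, and it answers a question of Bhatia and Choi.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Throughout, $\hilb$ is a separable complex Hilbert space, $\bofh$ is the algebra of bounded operators on it, and projections are orthogonal. A projection $P$ with range $V$ splits a normal operator $D\in\bofh$ into blocks
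\[
D=\begin{bmatrix} D_1&D_2\\ D_3&D_4\end{bmatrix}
\]
acting on $V\oplus V^\perp$. We call $(\rank D_3,\rank D_2)$ the \textbf{type} of $V$, and we write $\cR(D)$ for the set of types of all closed subspaces. If $V$ has type $(j,k)$, then $V^\perp$ has type $(k,j)$, so it suffices to consider $j\le k$.

Livshits, MacDonald, Marcoux and Radjavi \cite[Theorem~3.15]{LMMR} proved that the two corners of a normal matrix always have equal rank precisely when its spectrum lies on a circle or a line. In the opposite direction, Marcoux, Radjavi and Zhang obtained the following result.

\begin{thm}\label{MRZthm} \cite[Theorem~2.5]{MRZ}
If $1\le j,k\le\lfloor n/2\rfloor$, then $(j,k)\in\cR(D)$ for some normal $D\in\bbM_n(\bbC)$.
\end{thm}

\subsection{}
The matrix in their proof is built to fit the pair $(j,k)$. Which matrices admit a given pair was left open, even for the pair $(1,m)$ in $\bbM_{2m}(\bbC)$ \cite[\S2.7]{MRZ}.

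Our main result (Theorem~\ref{main}) computes $\cR(D)$ for every normal matrix. Let $n_\lambda$ be the multiplicity of the eigenvalue $\lambda$. For $j\le k$, the pair $(j,k)$ occurs if and only if
\[
2k\le\sum_{\lambda}\min(n_\lambda,j)
\qquad\text{and}\qquad
k\le j\deg r+\sum_{\lambda:\ r(\lambda)\ne\ol\lambda}\min(n_\lambda,j)
\]
for every rational function $r$. It follows that almost every normal matrix realises all the pairs of Theorem~\ref{MRZthm} at once (Example~\ref{parabola}).

In infinite dimensions, \cite[Theorem~3.2]{MRZ} again supplies one operator for each pair. Theorem~\ref{infinite} treats an arbitrary normal operator with infinite spectrum. All pairs $1\le j,k\le\infty$ occur unless all but finitely many points of the spectrum lie on one circle or line, and in that case we give an exact formula. As a consequence, we answer Questions~4.4 and~4.5 of \cite{MRZ}: a compact normal operator can have one corner of rank one while the other is a \textbf{quasiaffinity}, that is, injective with dense range. The only pairs left undecided are $(0,k)$ and $(k,0)$ for certain non-reductive operators; see \S\ref{axis}.

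\subsection{}
Bhatia and Choi \cite{BC} compared the norms of the corners. Let $\alpha_n$ be the supremum of $\|D_3\|/\|D_2\|$ over normal matrices with $n\times n$ blocks and $D_2\neq0$. They showed that $\alpha_n\le\sqrt n$, and asked whether $(\alpha_n)_n$ is bounded \cite[Problem~1]{BC}. The question is repeated in \cite[\S1.4]{MRZ}, and we know of no later progress. Theorem~\ref{norms} shows that $\alpha_n\ge\sqrt n/25$, and that this is already achieved by corners of ranks $1$ and $n$.

\subsection{}
Several of our tools have appeared in related settings. Krylov subspaces are implicit in the proof of \cite[Theorem~2.8]{MRZ}. Rational relations between a matrix and its adjoint are familiar from the study of short Krylov recurrences \cite{BM,Lie}, and Liesen \cite{Lie} brought the Khavinson--Neumann theorem into that subject. The use of resolvent vectors to produce almost-invariant subspaces comes from \cite{APTT,PT}. Other outside results are stated where they are needed.

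\section{The finite-dimensional setting}

\subsection{}\label{basic}
Our arguments require only that the spectrum be finite, so we do not restrict $\dim\hilb$. From now on $D$ is normal, $E_\lambda$ is the projection onto $\ker(D-\lambda)$, and $n_\lambda=\rank E_\lambda$. For $T\in\bofh$ and a closed subspace $V=\ran P$, let $T_V=PT|_V$, and define the \textbf{defect}
\[
\delta_T(V)=\rank\,(I-P)TP=\dim\,(V+TV)/V .
\]
This is also the codimension of $\{x\in V:Tx\in V\}$ in $V$. The type of $V$ is $(\delta_D(V),\delta_{D^*}(V))$. We shall use four elementary facts.
\begin{enumerate}
\item[(F1)] Both $\delta_{T+T'}(V)$ and $\delta_{TT'}(V)$ are at most $\delta_T(V)+\delta_{T'}(V)$.
\item[(F2)] For $j<\infty$, the operators of rank at most $j$ form a strongly closed set.
\item[(F3)] If the spaces $V_i+DV_i+D^*V_i$ are mutually orthogonal, then the type of $\bigoplus_iV_i$ is the sum of the types of the $V_i$.
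\item[(F4)] For $s\ge1$, put $\cK_s(v)=\spn\{v,Dv,\dots,D^{s-1}v\}$. If the $2s$ vectors $D^av$, $D^*D^av$ $(0\le a<s)$ are linearly independent, then $\cK_s(v)$ has type $(1,s)$.
\end{enumerate}
In (F4), the defect for $D$ is clearly at most one. It is not zero, because a finite-dimensional invariant subspace of a normal operator is reducing.

\begin{lem}\label{resolvent}
Suppose that $\delta_D(V)=j<\infty$.
\begin{enumerate}
\item[(a)] For $w\notin\sigma(D)$, the operator $D_V-w$ is semi-Fredholm, and
\[
\delta_{(D-w)^{-1}}(V)=j-\ind(D_V-w).
\]
This quantity is constant on each component of $\bbC\setminus\sigma(D)$, and equals $j$ on the unbounded component.
\item[(b)] If $\lambda$ is isolated in $\sigma(D)$, and the quantity in \emph{(a)} equals $j'$ near $\lambda$, then $\delta_{E_\lambda}(V)\le\min(n_\lambda,j')$.
\end{enumerate}
\end{lem}

\begin{pf}
The space $W=V+DV$ is closed, and $D-w:V\to W$ is bounded below. Applying $(D-w)^{-1}$ shows that its range has codimension $\delta_{(D-w)^{-1}}(V)$ in $W$. The map $P:W\to V$ is Fredholm of index $j$. The composition of these two maps is $D_V-w$, which gives the formula. The index is locally constant and vanishes for large $|w|$, so (a) is proved. Part (b) follows from (F2), since $E_\lambda=\lim_{w\to\lambda}(\lambda-w)(D-w)^{-1}$.
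\end{pf}

The next lemma is a standard fact about rational interpolation (compare \cite{ABKW}). For a finite set $A\subseteq\bbC$, let $\rho_s(A)$ be the dimension of the space of functions on $A$ of the form $p(z)+\ol zq(z)$, where $p$ and $q$ are polynomials of degree less than $s$. The degree of a pair $(p,q)$ is $\max(\deg p,\deg q)$.

\begin{lem}\label{interp}
Let $d=d(A)$ be the least degree of a non-zero pair $(p,q)$ for which $p+\ol zq$ vanishes on $A$. Then $d\le|A|-d$, and
\[
\rho_s(A)=\min(s,d)+\min(s,|A|-d)\qquad(s\ge1).
\]
\end{lem}

\begin{pf}
The pairs for which $p+\ol zq$ vanishes on $A$ form a $\bbC[z]$-submodule $M$ of $\bbC[z]^2$. It has finite codimension, so it is free of rank two. Choose a basis $f_1,f_2$, of degrees $d_1\le d_2$, with $d_1+d_2$ minimal. The leading coefficient vectors of $f_1$ and $f_2$ are independent, since otherwise subtracting a multiple of $z^{d_2-d_1}f_1$ would lower the degree of $f_2$. Hence
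\[
\deg(g_1f_1+g_2f_2)=\max(\deg g_1+d_1,\ \deg g_2+d_2)
\]
for all polynomials $g_1,g_2$. Thus $d_1=d$, and the elements of $M$ of degree less than $s$ form a space of dimension $\max(s-d_1,0)+\max(s-d_2,0)$. Subtracting this from $2s$ gives $\rho_s(A)=\min(s,d_1)+\min(s,d_2)$. For large $s$ we have $\rho_s(A)=|A|$, so $d_1+d_2=|A|$.
\end{pf}

\subsection{}\label{union}
We also need the \textbf{matroid union theorem} of Edmonds and Nash-Williams (see \cite[Chapter~42]{Sch}). Given $j$ matroids on a finite set $\Omega$, with rank functions $\mathrm{rk}_1,\dots,\mathrm{rk}_j$, the largest cardinality of a union $I_1\cup\dots\cup I_j$, with $I_i$ independent in the $i$th matroid, is
\[
\min_{B\subseteq\Omega}\Big(|\Omega\setminus B|+\sum_{i=1}^j\mathrm{rk}_i(B)\Big).
\]
In the following theorem, the degree of a rational function is the larger of the degrees of its numerator and denominator in lowest terms. Constants have degree zero, and poles in $\sigma(D)$ are allowed.

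\begin{thm}\label{main}
Let $D\in\bofh$ be normal with finite spectrum, and let $0\le j\le k\le\infty$ with $j<\infty$. Then $(j,k)\in\cR(D)$ if and only if
\begin{equation}\label{c1}
2k\le\sum_{\lambda\in\sigma(D)}\min(n_\lambda,j)
\end{equation}
and, for every rational function $r$,
\begin{equation}\label{c2}
k\le j\deg r+\sum_{\lambda\in\sigma(D),\ r(\lambda)\ne\ol\lambda}\min(n_\lambda,j).
\end{equation}
If these conditions hold and $\dim\hilb=n<\infty$, then the dimensions of the subspaces of type $(j,k)$ are exactly $k,k+1,\dots,n-k$.
\end{thm}

\begin{pf}
\textsc{Necessity.} Let $V=\ran P$ have type $(j,k)$. The resolvent set is connected, so Lemma~\ref{resolvent} gives $\delta_{(D-w)^{-1}}(V)=j$ for $w\notin\sigma(D)$, and $\delta_{E_\lambda}(V)\le\min(n_\lambda,j)$.

The rank of $E_\lambda P-PE_\lambda$ is twice that of $(I-P)E_\lambda P$, and also twice that of $(I-E_\lambda)PE_\lambda$. Therefore
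\[
L_\lambda=\{x\in\ran E_\lambda:Px\in\ran E_\lambda\}
\]
has codimension $\delta_{E_\lambda}(V)$ in $\ran E_\lambda$. Each $L_\lambda$ is invariant under $P$. So $L=\bigoplus_\lambda L_\lambda$ reduces both $D$ and $P$, and their restrictions to $L$ commute. The corners of $D$ are thus supported on $L^\perp$. Hence $2k\le\dim L^\perp$, which gives \eqref{c1}.

Now let $r$ be rational. For small $\eps>0$, the function $r_\eps(z)=r(z+\eps)$ has no pole in $\sigma(D)$. By pairing its zeros and poles on the sphere, we may write $r_\eps(D)$ as a scalar times a product of $\deg r$ factors, each of the form $aD+c$ or $a(D-w)^{-1}+c$. By (F1), $\delta_{r_\eps(D)}(V)\le j\deg r$. Since
\[
D^*=\lim_{\eps\to0}\Big(r_\eps(D)+\sum_{r(\lambda)\ne\ol\lambda}\big(\ol\lambda-r_\eps(\lambda)\big)E_\lambda\Big),
\]
inequality \eqref{c2} follows from (F1) and (F2).

\smallskip
\noindent\textsc{Sufficiency.} If $j=0$, then \eqref{c1} forces $k=0$, and any span of eigenvectors will do. Let $j\ge1$, and note that $k<\infty$ by \eqref{c1}. For $A\subseteq\sigma(D)$, put $t(A)=\sum_{\lambda\notin A}\min(n_\lambda,j)$. We claim that
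\begin{equation}\label{two}
2k\le j|A|+t(A)\qquad\text{and}\qquad k\le j\,d(A)+t(A).
\end{equation}
The first inequality follows from \eqref{c1}. For the second, take a non-zero pair $(p,q)$ of degree $d(A)$ with $p+\ol zq=0$ on $A$. If $q=0$, then $|A|\le d(A)$, and the first inequality suffices. Otherwise, let $g=\gcd(p,q)$ and $r=-p/q$. Then $\deg r=d(A)-\deg g$, and $r(\lambda)=\ol\lambda$ at all but at most $\deg g$ points of $A$. So \eqref{c2} gives the claim.

Write $k=s_1+\dots+s_j$, where the $s_i$ are positive integers differing by at most one. Then $\sum_i\min(s_i,c)=\min(k,jc)$ for every integer $c\ge0$. Let $\Omega$ be an orthonormal set consisting of $\min(n_\lambda,j)$ eigenvectors for each eigenvalue $\lambda$. Define the $i$th matroid on $\Omega$ by linear independence, after attaching to an eigenvector with eigenvalue $\lambda$ the row
\[
(1,\lambda,\dots,\lambda^{s_i-1},\ \ol\lambda,\ol\lambda\lambda,\dots,\ol\lambda\lambda^{s_i-1})\in\bbC^{2s_i}.
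\]
Let $B\subseteq\Omega$, let $A$ be the set of eigenvalues occurring in $B$, and let $d=d(A)$. By Lemma~\ref{interp},
\[
\sum_i\mathrm{rk}_i(B)=\sum_i\rho_{s_i}(A)=\min(k,jd)+\min\big(k,j(|A|-d)\big).
\]
As $d\le|A|-d$, this number is one of $2k$, $jd+k$ and $j|A|$. Also $|\Omega\setminus B|\ge t(A)$. In each of the three cases, \eqref{two} yields $|\Omega\setminus B|+\sum_i\mathrm{rk}_i(B)\ge2k$.

By \S\ref{union}, there are independent sets $I_1,\dots,I_j$ whose union has at least $2k$ elements. Since $|I_i|\le2s_i$, these sets are disjoint and $|I_i|=2s_i$. Put $v_i=\sum_{e\in I_i}e$. The rows attached to $I_i$ form an invertible matrix, whose columns are the coordinate vectors of $D^av_i$ and $D^*D^av_i$ for $0\le a<s_i$. By (F3) and (F4),
\[
V=\cK_{s_1}(v_1)\oplus\dots\oplus\cK_{s_j}(v_j)
\]
has type $(j,k)$ and dimension $k$.

Finally, let $\dim\hilb=n<\infty$. Complete $\bigcup_iI_i$ to an orthonormal basis of eigenvectors. Adjoining any of the $n-2k$ new vectors to $V$ leaves its type unchanged, so every dimension from $k$ to $n-k$ occurs. No other dimension leaves room for a corner of rank $k$.
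\end{pf}

For $n=2m$, the next result answers the question in \cite[\S2.7]{MRZ} by means of a single determinant.

\begin{cor}\label{universal}
Let $n\ge2$, let $m=\lfloor n/2\rfloor$, and let $D\in\bbM_n(\bbC)$ be normal with eigenvalues $\lambda_1,\dots,\lambda_n$. The following are equivalent:
\begin{enumerate}
\item[(a)] $(1,m)\in\cR(D)$;
\item[(b)] $(j,k)\in\cR(D)$ for all $1\le j,k\le m$;
\item[(c)] the $n\times2m$ matrix with rows $(1,\lambda_t,\dots,\lambda_t^{m-1},\ol\lambda_t,\ol\lambda_t\lambda_t,\dots,\ol\lambda_t\lambda_t^{m-1})$ has rank $2m$.
\end{enumerate}
\end{cor}

\begin{pf}
The right-hand sides of \eqref{c1} and \eqref{c2} are non-decreasing in $j$, so (a) and (b) are equivalent. If (a) holds, the preceding proof with $j=1$ produces $2m$ independent rows. If (c) holds, apply (F4) to the sum of an orthonormal basis of eigenvectors.
\end{pf}

\begin{eg}\label{parabola}
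The matrix $\diag(t+\iu t^2)_{t=1}^n$ satisfies these conditions. To see this, suppose that $p$ and $q$ have degree less than $m$, and that
\[
f(t)=p(t+\iu t^2)+(t-\iu t^2)\,q(t+\iu t^2)
\]
vanishes at $t=1,\dots,2m$. If $\deg q=m-1$, then $f$ is a non-zero multiple of $t^{2m}-(m-2)\iu\,t^{2m-1}+\cdots$, whose roots cannot have a positive sum. So $\deg f\le2m-2$, and hence $f=0$. The substitution $t\mapsto\iu-t$ fixes $t+\iu t^2$ but not $t-\iu t^2$. It follows that $q=0$, and then that $p=0$.

In particular, some $2m\times2m$ minor in (c) is a non-zero polynomial in the real and imaginary parts of the eigenvalues. The conditions of Corollary~\ref{universal} therefore hold for all $(\lambda_1,\dots,\lambda_n)$ in an open dense subset of $\bbC^n$ of full measure.
\end{eg}

\subsection{}\label{mobius}
If $\deg r=1$, then the solutions of $r(z)=\ol z$ lie on a circle or a line. Indeed, an anti-M\"obius map with three fixed points is the reflection in the circle or line through them. Every circle and every line is the solution set of such an equation. If $\deg r=d\ge2$, then there are at most $5d-5$ solutions, by a theorem of Khavinson and Neumann \cite{KN}. These facts often make \eqref{c2} very simple.

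\begin{cor}
Let $D\in\bbM_n(\bbC)$ be normal with distinct eigenvalues, and let $3\le j\le k\le n/2$. Then $(j,k)\in\cR(D)$ if and only if every circle and every line misses at least $k-j$ eigenvalues of $D$.
\end{cor}

\begin{pf}
Condition \eqref{c1} holds, and so does \eqref{c2} for constant $r$. For functions of degree one, \eqref{c2} amounts to the stated condition. If $\deg r\ge2$ and exactly $N$ eigenvalues satisfy $r(\lambda)=\ol\lambda$, then the right-hand side of \eqref{c2} is at least $3N/5+n-N\ge3n/5>k$.
\end{pf}

\section{The infinite-dimensional setting}

\subsection{}
When $\sigma(D)$ is finite, Theorem~\ref{main} omits only the pair $(\infty,\infty)$. If two eigenvalues have infinite multiplicity, this pair occurs by (F3) and (F4). Otherwise it does not, since $D$ is then a scalar plus an operator of finite rank.

We turn to infinite spectra. Call a subset of $\bbC$ \textbf{almost circlinear} if all but finitely many of its points lie on one circle or one line. The first lemma is classical in the theory of the Schwarz function \cite{Dav}.

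\begin{lem}\label{schwarz}
If the polynomials $p$ and $q$ are not both zero, then the zero set of $p(z)+\ol zq(z)$ is almost circlinear.
\end{lem}

\begin{pf}
We may assume that the zero set is infinite. Then $q\ne0$, and $r=-p/q$ satisfies $r(z)=\ol z$ at all but finitely many of its points. Put $r^\#(z)=\ol{r(\ol z)}$. The equation $r^\#(r(z))=z$ holds at infinitely many points, and hence identically. So $\deg r=1$, and \S\ref{mobius} applies.
\end{pf}

For $w\in\bbC$, set $\varphi_w(z)=(\ol z-\ol w)/(z-w)$ for $z\ne w$, and $\varphi_w(w)=1$.

\begin{lem}\label{density}
Let $\mu$ be a probability measure whose support $\sigma\subseteq\bbC$ is compact and not almost circlinear, and let $0<\eps<1$. There is a compact set $X\subseteq\sigma$ with $\mu(\sigma\setminus X)<\eps$ such that the functions $\varphi_w$, $w\in\sigma\setminus X$, span a dense subspace of $C(X)$.
\end{lem}

\begin{pf}
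Fix an accumulation point $a$ of $\sigma$. Let $L$ be a dense, connected union of countably many horizontal and vertical lines of $\mu$-measure zero. Choose a compact set $Y\subseteq\sigma\setminus L$ with $\mu(\sigma\setminus Y)<\eps$. The measure of an open punctured disc tends to zero with its radius, so we may assume that $Y$ misses a punctured disc about $a$. For the same reason, given $c\in\bbC$, we may delete from $Y$ an open punctured disc about $c$ to obtain a compact set $X_c$ with $\mu(\sigma\setminus X_c)<\eps$. The complements of $Y$ and $X_c$ contain $L$, so they are dense and connected.

Suppose that no $X_c$ has the required property. Then each $X_c$ carries a non-zero complex measure $\eta_c$ which annihilates $\varphi_w$ for all $w\in\sigma\setminus X_c$. In other words, the functions
\[
F_c(w)=\int\frac{\ol z\,d\eta_c(z)}{z-w},\qquad G_c(w)=\int\frac{d\eta_c(z)}{z-w}
\]
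satisfy $F_c(w)=\ol w\,G_c(w)$ on $\sigma\setminus X_c$. Since $X_c$ has empty interior and connected complement, the polynomials are dense in $C(X_c)$ by Lavrentiev's theorem. Expanding at infinity, we see that $G_c\not\equiv0$.

Thus $r_c=F_c/G_c$ is meromorphic on the complement of $X_c$ in the sphere. It is also meromorphic at each isolated point of $X_c$, where $F_c$ and $G_c$ have at most simple poles. In particular, it is meromorphic at $a$ and at $c$. Moreover, $r_c(w)=\ol w$ for all $w\in\sigma$ in sufficiently small punctured discs about these two points.

Since $\sigma$ accumulates at $a$, any two of the functions $r_c$ agree near $a$. They therefore agree on the complement of $Y$, and by continuity wherever both are defined. So they are restrictions of a single meromorphic function on the sphere, that is, of a rational function $r$. Every point of $\sigma$ has a punctured neighbourhood in $\sigma$ on which $r(w)=\ol w$. By compactness, this equation fails at only finitely many points of $\sigma$, contrary to Lemma~\ref{schwarz}.
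\end{pf}

\begin{thm}\label{quasi}
Let $D$ be a normal operator of multiplicity one whose spectrum is not almost circlinear. There is a projection $P$, of infinite rank and nullity, for which $D_3$ has rank one and $D_2$ is a quasiaffinity.
\end{thm}

\begin{pf}
We may take $D$ to be multiplication by $z$ on $L^2(\mu)$, where $\mu$ is a probability measure with support $\sigma=\sigma(D)$. Let $\mathfrak F$ be the set of projections onto the spaces $\cK_s(v)$, where $s\ge1$ and $v\ne0$ almost everywhere. By Lemma~\ref{schwarz} and (F4), such a space has dimension $s$ and type $(1,s)$. Let $\mathfrak X$ be the strong closure of $\mathfrak F$. It consists of projections, and it is completely metrisable in the strong topology. By (F2), $\rank\,(I-P)DP\le1$ for all $P\in\mathfrak X$.

For $f\in\hilb$ and $\eps>0$, consider the following subsets of $\mathfrak X$, where $V=\ran P$:
\begin{align*}
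\mathcal O&=\{P:(I-P)DP\ne0\},\\
\mathcal U(f,\eps)&=\{P:\dist(f,V+D^*V)<\eps\},\\
\mathcal U'(f,\eps)&=\{P:\dist(f,V^\perp+DV^\perp)<\eps\}.
\end{align*}
All three are open. The first contains $\mathfrak F$. So does the third, because
\[
(V^\perp+DV^\perp)^\perp=\{x\in V:D^*x\in V\}=0\qquad(P\in\mathfrak F).
\]
Suppose we know that each $\mathcal U(f,\eps)$ is dense as well. Let $f$ run through a countable dense set and $\eps$ through $1,\frac12,\frac13,\dots$. Baire's theorem gives $P\in\mathcal O$ for which $V+D^*V$ and $V^\perp+DV^\perp$ are dense in $\hilb$. Then $D_3$ has rank one, and both $D_2^*$ and $D_2$ have dense range. This forces $\dim V=\dim V^\perp=\infty$, and the theorem follows.

It remains to approximate the projection $P\in\mathfrak F$ onto $\cK_s(v)$ by members of $\mathcal U(f,\eps)$. Take $X$ as in Lemma~\ref{density}, and let $Q$ be multiplication by the indicator function of $\sigma\setminus X$. Put $v_0=v-Qv$, and let $P_0$ be the projection onto $\cK_s(v_0)$. As $\mu(\sigma\setminus X)\to0$, we have $Q\to0$ strongly and $\|P_0-P\|\to0$. We may assume that $\|Qf\|<\eps$ and $\dim\cK_s(v_0)=s$. Since $C(X)v_0$ is dense in $L^2(X,\mu)$, there are distinct points $w_1,\dots,w_N\in\sigma\setminus X$ and scalars $c_i$ with
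\begin{equation}\label{approx}
\Big\|f-\sum_ic_i\varphi_{w_i}v_0\Big\|<\eps .
\end{equation}
Put $q=\prod_i(z-w_i)$ and $q_i=q/(z-w_i)$. For large $t$, the discs $|z-w_i|<t^{-2}$ are disjoint from one another and from $X$. As $w_i\in\sigma$, there is a unit vector $e_{i,t}$ supported in the $i$th disc. Choose $u_t\in L^2(\mu)$, non-zero almost everywhere, with
\[
\Big\|u_t-\frac{v_0}{q}-t\sum_ie_{i,t}\Big\|\le\frac1t ,
\]
where $v_0/q$ is taken to be zero off $X$. As $t\to\infty$,
\[
qu_t\to v_0\qquad\text{and}\qquad\Big\|\frac{q_iu_t}{t\,q_i(w_i)}-e_{i,t}\Big\|\to0 .
\]
Let $P_t\in\mathfrak F$ be the projection onto $V_t=\cK_{s+N}(u_t)$. This space is spanned by the vectors $z^aqu_t$ $(0\le a<s)$ and $q_iu_t$ $(1\le i\le N)$. The Gram matrix of the vectors $z^av_0$ and $e_{i,t}$ is invertible and independent of $t$. It follows that $\|P_t-P_0-Q_t\|\to0$, where $Q_t\le Q$ is the projection onto the span of the $e_{i,t}$. Hence
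\begin{equation}\label{close}
\limsup_{t\to\infty}\|(P_t-P)x\|\le\|P_0-P\|\,\|x\|+\|Qx\|\qquad(x\in\hilb).
\end{equation}
On the other hand, $V_t+D^*V_t$ contains $(\ol z-\ol w_i)q_iu_t=\varphi_{w_i}qu_t$, which tends to $\varphi_{w_i}v_0$. By \eqref{approx}, $P_t\in\mathcal U(f,\eps)$ for large $t$. By \eqref{close}, choosing first $X$ and then $t$ places $P_t$ in any given strong neighbourhood of $P$.
\end{pf}

\subsection{}\label{bdef}
Now let $\sigma(D)$ be infinite and almost circlinear. Replacing $D$ by $aD+c$ with $a\ne0$ does not affect types. We may therefore assume that $S=\sigma(D)\setminus\Gamma$ is finite, where $\Gamma$ is $\bbR$ or the unit circle $\bbT$.

If $\Gamma=\bbT$, put $S_0=\{\lambda\in S:|\lambda|<1\}$, and let $b\in\{0,1,\dots,\infty\}$ be the largest multiplicity of a bilateral shift which is a direct summand of $D$. Equivalently, $b$ is the essential infimum over $\bbT$ of the multiplicity function of the part of $D$ that is absolutely continuous with respect to arc length. If $\Gamma=\bbR$, put $S_0=\emptyset$ and $b=0$.

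We shall use the Birman--Kre\u\i n theorem \cite{BK}: two unitary operators whose difference is of trace class have unitarily equivalent absolutely continuous parts.

\begin{lem}\label{index}
Suppose that $\Gamma=\bbT$ and $\delta_D(V)<\infty$. If $|w|<1$ and $w\notin S$, then $\ind(D_V-w)\ge-b$.
\end{lem}

\begin{pf}
We may assume that $b<\infty$.

\smallskip
\noindent\textsc{Case One:} $D=U$ is unitary.

Put $j=\delta_U(V)$ and $j'=\delta_{U^{-1}}(V)$. By Lemma~\ref{resolvent}, the index is $j-j'$, so we may suppose that $j'>j$. The space $V_0=V\cap U^{-1}V$ has codimension $j$ in $V$, and $UV_0$ has codimension $j'$ in $V$. Choose $L\subseteq V\ominus UV_0$ of dimension $j$. Both $L$ and $U(V\ominus V_0)$ are $j$-dimensional and orthogonal to $UV_0$. So there is a unitary $Z$, with $Z-I$ of finite rank, which fixes $UV_0$ pointwise and maps $U(V\ominus V_0)$ onto $L$.

Now $ZUV=UV_0\oplus L$ is a subspace of $V$ of codimension $j'-j$. The wandering subspace $V\ominus ZUV$ generates a summand of $ZU$ which is a bilateral shift of multiplicity $j'-j$. By the Birman--Kre\u\i n theorem, $U$ has such a summand too. Thus $j'-j\le b$.

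\smallskip
\noindent\textsc{Case Two:} the general case.

Let $\Pi$ be the spectral projection of $D$ for $\bbT$. Put
\[
U=D|_{\ran\Pi},\qquad V'=\ol{\Pi V},\qquad V''=V\cap\ran\Pi,\qquad g(z)=\prod_{\lambda\in S}(z-\lambda).
\]
Then $V''\subseteq V'$ and $\delta_U(V')<\infty$. By Case One, Lemma~\ref{resolvent} and (F1), the defect $\delta_{g(U)^{-1}}(V')$ is finite.

The space $V_1=\{x\in V:g(D)x\in V\}$ has finite codimension in $V$, so $V_1'=\ol{\Pi V_1}$ has finite codimension in $V'$. Since $g(D)=g(U)\Pi$, we have $g(U)V_1'\subseteq V''$. Hence $V''$ contains $\{y\in V':g(U)^{-1}y\in V_1'\}$, and so has finite codimension in $V'$. Consequently
\[
\{x\in V:\Pi x\in V''\}=V''\oplus(V\cap\ker\Pi)
\]
has finite codimension in $V$. Passing to a closed subspace of finite codimension affects neither the finiteness of the defect nor the index of a compression. Therefore
\[
\ind(D_V-w)=\ind(U_{V'}-w)+\ind(D_{V\cap\ker\Pi}-w).
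\]
The first term is at least $-b$ by Case One. The second is zero by Lemma~\ref{resolvent}, because $D|_{\ker\Pi}$ has finite spectrum.
\end{pf}

\begin{thm}\label{infinite}
Let $D\in\bofh$ be normal with infinite spectrum.
\begin{enumerate}
\item[(a)] If $\sigma(D)$ is not almost circlinear, then $(j,k)\in\cR(D)$ for all $1\le j,k\le\infty$.
\item[(b)] If $\sigma(D)$ is almost circlinear and $0\le j\le k\le\infty$, then, in the notation of \S\ref{bdef}, $(j,k)\in\cR(D)$ if and only if
\begin{equation}\label{c3}
k\le j+b+\sum_{\lambda\in S_0}\min(n_\lambda,j+b)+\sum_{\lambda\in S\setminus S_0}\min(n_\lambda,j).
\end{equation}
\end{enumerate}
\end{thm}

\begin{pf}
Take non-zero vectors from the spectral subspaces of two disjoint Borel sets. Their sum is not an eigenvector, so it spans a subspace of type $(1,1)$. There are infinitely many disjoint Borel sets with non-zero spectral projections, so $(\infty,\infty)\in\cR(D)$ by (F3). From now on, let $j\le k$ and $j<\infty$.

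\smallskip
(a) Fix an accumulation point $a$ of $\sigma(D)$. Choose open sets $O_1$ and $O_2$, each a union of $2(j-1)$ disjoint discs centred in $\sigma(D)$, whose closures are disjoint and omit $a$. The sets $\sigma(D)\setminus\ol{O_1}$ and $\sigma(D)\setminus\ol{O_2}$ cover $\sigma(D)$ and have infinite intersection. So one of them, say the first, is not almost circlinear.

The restriction of $D$ to the spectral subspace of $\bbC\setminus O_1$ has a summand of multiplicity one with the same spectrum as that restriction. This summand has a subspace of type $(1,k-j+1)$. For finite $k$, this follows from Lemma~\ref{schwarz} and (F4); for $k=\infty$, it follows from Theorem~\ref{quasi}. The spectral subspace of $O_1$ contains a subspace of type $(j-1,j-1)$, and (F3) completes the argument.

\smallskip
(b) \textsc{Necessity.} Let $V$ have type $(j,k)$. If $\Gamma=\bbR$, then the resolvent set is connected and $D^*=D+\sum_{\lambda\in S}(\ol\lambda-\lambda)E_\lambda$. So \eqref{c3} follows from Lemma~\ref{resolvent} and (F1).

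If $\Gamma=\bbT$, then by Lemmas~\ref{resolvent} and~\ref{index}, the defect $\delta_{(D-w)^{-1}}(V)$ is $j$ outside the circle and at most $j+b$ inside it. Since
\[
D^*=\lim_{w\to0}\Big((D-w)^{-1}+\sum_{\lambda\in S}\Big(\ol\lambda-\frac1{\lambda-w}\Big)E_\lambda\Big),
\]
inequality \eqref{c3} follows from Lemma~\ref{resolvent}(b), (F1) and (F2).

\smallskip
\noindent\textsc{Sufficiency.} We use two kinds of blocks. In each, $A$ is a subset of $S$, and $e_\lambda$ is a unit eigenvector for $\lambda\in A$.

For the first kind, let $x$ be a vector whose scalar spectral measure has infinite support contained in $\Gamma$, and put $v=x+\sum_{\lambda\in A}e_\lambda$. Then $\cK_{|A|+1}(v)$ has type $(1,|A|+1)$. Indeed, suppose that $(p(D)+D^*q(D))v=0$, where $p$ and $q$ have degree at most $|A|$. Then $p+\ol zq$ vanishes on $A$ and at infinitely many points of $\Gamma$. If $\Gamma=\bbT$, this gives $q=-zp$, so $\deg p<|A|$ and $(1-|z|^2)p$ vanishes on $A$. If $\Gamma=\bbR$, it gives $p=-zq$, so $\deg q<|A|$ and $(\ol z-z)q$ vanishes on $A$. Either way $p=q=0$, and (F4) applies.

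For the second kind, let $A\subseteq S_0$, and identify a bilateral shift summand of $D$ of multiplicity one with multiplication by $z$ on $L^2(\bbT)$. With $H^2$ the Hardy space, the closed subspace
\[
\Big\{f+\sum_{\lambda\in A}f(\lambda)e_\lambda:\ f\in H^2\Big\}
\]
is invariant for $D$. The operator $D^*$ maps the displayed vector back into this subspace exactly when $f=zh$, where $h\in H^2$ and $h(\lambda)=|\lambda|^2h(\lambda)$ on $A$. The last condition says that $h$ vanishes on $A$. So this block has type $(0,|A|+1)$.

There is room for $j$ blocks of the first kind and $b$ of the second, satisfying the hypothesis of (F3), provided that all the eigenvectors used are orthogonal. If $b=0$, take the $j$ vectors $x$ from the spectral subspaces of disjoint Borel subsets of $\Gamma$. This is possible because $\sigma(D)\cap\Gamma$ is infinite. If $b\ge1$, put the blocks of the second kind in orthogonal copies of $L^2(\bbT)$, and take $x=z^{-i(|S|+3)}$, $1\le i\le j$, in the first copy.

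If $k\le j+b$, use $j$ blocks of the first kind and $k-j$ of the second, all with $A=\emptyset$. Otherwise $b<\infty$, and we use all $j+b$ blocks. An eigenvalue $\lambda\in S_0$ can be assigned to as many as $\min(n_\lambda,j+b)$ of the sets $A$, and an eigenvalue $\lambda\in S\setminus S_0$ to as many as $\min(n_\lambda,j)$. By \eqref{c3}, we can make exactly $k-j-b$ assignments. The sum of the blocks then has type $(j,k)$.
\end{pf}

\subsection{}\label{axis}
An operator is \textbf{reductive} if all its invariant subspaces are reducing. For such an operator, $(0,k)$ occurs only when $k=0$. We have therefore determined all of $\cR(D)$ whenever $D$ is reductive or $\sigma(D)$ is almost circlinear.

For the remaining operators, we do not determine the pairs $(0,k)$. They correspond to subnormal restrictions of $D$ whose self-commutator has rank $k$ (see \cite{Yak}), and no upper bound on $k$ can describe them. For instance, let $U$ be multiplication by $z$ on $L^2(\bbT)$, and let $D=U+U^2/3$. The polynomial $z+z^2/3$ is injective for $|z|<3/2$, so by Runge's theorem $U$ is a norm limit of polynomials in $D$. Thus $D$ and $U$ have the same invariant subspaces. By the Beurling--Helson theorem, each of these is either reducing or of the form $\theta H^2$ with $|\theta|=1$, and the latter have type $(0,2)$. So $(0,2)\in\cR(D)$, but $(0,1)\notin\cR(D)$.

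\section{Compact normal operators and almost reductivity}

\subsection{}
Following \cite[Definition~4.2]{MRZ}, we call $T$ \textbf{almost reductive} if $\delta_T(V)<\infty$ always implies $\delta_{T^*}(V)<\infty$. Question~4.4 of \cite{MRZ} asks whether this holds for all compact normal operators or, more generally, for all reductive normal operators. (Compact normal operators are reductive \cite{Wer}.) Question~4.5 asks whether a compact normal operator can have $D_3$ of finite rank and $D_2$ a quasiaffinity.

\begin{thm}\label{almost}
A normal operator $D$ on an infinite-dimensional space is almost reductive if and only if $\sigma(D)$ is finite, or $\sigma(D)$ is infinite and almost circlinear with $b<\infty$. In particular:
\begin{enumerate}
\item[(a)] if $D$ is reductive, then it is almost reductive if and only if $\sigma(D)$ is almost circlinear;
\item[(b)] if $D$ has multiplicity one, then there is a projection for which $D_3$ has rank one and $D_2$ is a quasiaffinity if and only if $\sigma(D)$ is not almost circlinear.
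\end{enumerate}
\end{thm}

\begin{pf}
Almost reductivity means that $\cR(D)$ contains no pair $(j,\infty)$ with $j<\infty$. The first assertion therefore follows from Theorems~\ref{main} and~\ref{infinite}. A reductive operator has no bilateral shift summand, which gives (a). In (b), one implication is Theorem~\ref{quasi}. For the other, multiplicity one forces $b\le1$. So if $\sigma(D)$ is almost circlinear and $D_3$ has rank one, then $D_2$ has finite rank. As $\dim\hilb=\infty$, it cannot be a quasiaffinity.
\end{pf}

\begin{eg}
The operator $\diag(2^{-t}+\iu\,4^{-t})_{t\ge1}$ is normal, of trace class, and of multiplicity one. Its spectrum is an infinite subset of a parabola, which meets each circle or line in at most four points. By Theorem~\ref{almost}(b), it has a corner of rank one opposite a quasiaffinity. Thus both parts of \cite[Question~4.4]{MRZ} have a negative answer, and \cite[Question~4.5]{MRZ} has a positive one.
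\end{eg}

\section{Norms of the corners}

\subsection{}\label{bss}
The two corners of a normal matrix have the same Hilbert--Schmidt norm. So if they have ranks $1$ and $n$, as in \cite[Theorem~2.3]{MRZ}, then
\begin{equation}\label{trivial}
\|D_2\|\le\|D_3\|\le\sqrt n\,\|D_2\|.
\end{equation}
We show that the upper bound can be reached up to a constant factor. The model is multiplication by $z$ with respect to Gaussian measure. To discretise it, we use the following case of a theorem of Batson, Spielman and Srivastava \cite[Theorem~3.1, $d=9$]{BSS}, a well-known tool for sampling $L^2$ norms. If finitely many vectors $y_i\in\bbR^N$ satisfy $\sum_iy_iy_i^{T}=I$, then there are weights $c_i\ge0$, at most $9N$ of them non-zero, with $I\le\sum_ic_iy_iy_i^T\le4I$.

\begin{thm}\label{norms}
For every $n\ge1$, there are a normal matrix $D\in\bbM_{2n}(\bbC)$ and a projection $P$ of rank $n$ such that
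\[
\rank D_3=1,\qquad\rank D_2=n,\qquad\|D_3\|\ge\frac{\sqrt n}{25}\,\|D_2\|.
\]
Consequently, $\sqrt n/25\le\alpha_n\le\sqrt n$.
\end{thm}

\begin{pf}
For $n\le625$, use Example~\ref{parabola} and \eqref{trivial}. Let $n>625$ and $m=\lfloor n/35\rfloor$. Since $m\ge(n-34)/35$, we have $\sqrt m/4>\sqrt n/25$.

Let $\gamma$ be the measure on $\bbC$ with density $\pi^{-1}e^{-|z|^2}$. The monomials $z^a$ are orthogonal in $L^2(\gamma)$, and $\|z^a\|_\gamma^2=a!$. For a polynomial $f=\sum_af_az^a$, the projection of $\ol zf$ onto the polynomials in $z$ is $f'$. This gives the familiar Fock space identity
\begin{equation}\label{fock}
\|\ol zf-f'\|_\gamma^2=\sum_a|f_a|^2\big((a+1)!-a\cdot a!\big)=\|f\|_\gamma^2 .
\end{equation}

Let $W=\spn\{1,z,\dots,z^m,\ \ol z,\ol zz,\dots,\ol zz^{m-1}\}$. Both $W$ and its complex conjugate contain $1$, $z$ and $\ol z$. So the real and imaginary parts of the elements of $W$ span a real space of dimension $N\le2(2m+1)-3<4m$. Let $h_1,\dots,h_N$ be a basis of this space which is orthonormal in $L^2(\gamma)$. A product Gauss--Hermite quadrature rule of high enough order, with nodes $x_i$ and weights $\omega_i>0$, integrates all products of two basis elements exactly. Apply \S\ref{bss} to $y_i=\sqrt{\omega_i}\,(h_1(x_i),\dots,h_N(x_i))^T$, and let $\nu$ be the measure with mass $c_i\omega_i$ at $x_i$. It has at most $36m$ atoms. Treating real and imaginary parts separately, we get
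\begin{equation}\label{sample}
\|h\|_\gamma\le\|h\|_\nu\le2\|h\|_\gamma\qquad(h\in W).
\end{equation}

Let $D$ be multiplication by $z$ on $L^2(\nu)$, and let $V=\cK_m(1)$. For a polynomial $f$ of degree less than $m$, \eqref{fock} and \eqref{sample} give
\[
\dist_\nu(\ol zf,V)\le\|\ol zf-f'\|_\nu\le2\|f\|_\gamma\le2\|f\|_\nu .
\]
Hence $\|D_2\|=\|D_2^*\|\le2$. On the other hand,
\[
\|D_3\|\ge\frac{\dist_\nu(z^m,V)}{\|z^{m-1}\|_\nu}\ge\frac{\sqrt{m!}}{2\sqrt{(m-1)!}}=\frac{\sqrt m}2 .
\]
Therefore
\begin{equation}\label{strict}
\|D_3\|>\frac{\sqrt n}{25}\,\|D_2\|.
\end{equation}

It remains to adjust the size and the ranks. We have $\dim V=m$ and $\dim V^\perp\le35m\le n$. Enlarge $D$ by a diagonal summand so that it has exactly $2n$ eigenvalues, all simple. At least $n-m$ of them are new. Let $G$ consist of $n-m$ new ones, with unit eigenvectors $e_w$. Then $\widetilde V=V\oplus\spn\{e_w:w\in G\}$ has dimension $n$, and gives corners with the same norms as before.

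Put $q=\prod_{w\in G}(z-w)$ and $q_w=q/(z-w)$. Regard $1/q$ as a vector in $L^2(\nu)$, and let $u_t=1/q+t\sum_{w\in G}e_w$. Then $q(D)u_t=1\in L^2(\nu)$, and $t^{-1}q_w(D)u_t\to q_w(w)e_w$ as $t\to\infty$. So $\cK_n(u_t)$ converges to $\widetilde V$. Fix $t$ so large that $\cK_n(u_t)$ has dimension $n$ and satisfies \eqref{strict}. These two properties survive small changes in $u_t$ and in the eigenvalues of $D$. By Example~\ref{parabola}, such a change makes the eigenvalues satisfy Corollary~\ref{universal}(c), and we may also make all $2n$ coordinates of $u_t$ in the eigenbasis non-zero. By (F4), $\cK_n(u_t)$ then has type $(1,n)$.
\end{pf}

We have not tried to optimise the constant $1/25$, and we do not determine the exact value of $\alpha_n$.

\begin{thebibliography}{99}

\bibitem{APTT} G.~Androulakis, A.I.~Popov, A.~Tcaciuc and V.G.~Troitsky, \emph{Almost invariant half-spaces of operators on Banach spaces}, Integral Equations Operator Theory \textbf{65} (2009), 473--484.

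\bibitem{ABKW} A.C.~Antoulas, J.A.~Ball, J.~Kang and J.C.~Willems, \emph{On the solution of the minimal rational interpolation problem}, Linear Algebra Appl. \textbf{137/138} (1990), 511--573.

\bibitem{BM} T.~Barth and T.~Manteuffel, \emph{Multiple recursion conjugate gradient algorithms. Part I: Sufficient conditions}, SIAM J. Matrix Anal. Appl. \textbf{21} (2000), 768--796.

\bibitem{BSS} J.~Batson, D.A.~Spielman and N.~Srivastava, \emph{Twice-Ramanujan sparsifiers}, SIAM J. Comput. \textbf{41} (2012), 1704--1721; arXiv:0808.0163.

\bibitem{BC} R.~Bhatia and M.-D.~Choi, \emph{Corners of normal matrices}, Proc. Indian Acad. Sci. (Math. Sci.) \textbf{116} (2006), 393--399.

\bibitem{BK} M.Sh.~Birman and M.G.~Kre\u\i n, \emph{On the theory of wave operators and scattering operators}, Dokl. Akad. Nauk SSSR \textbf{144} (1962), 475--478.

\bibitem{Dav} P.J.~Davis, \emph{The Schwarz function and its applications}, Carus Math. Monographs 17, Math. Assoc. America, 1974.

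\bibitem{KN} D.~Khavinson and G.~Neumann, \emph{On the number of zeros of certain rational harmonic functions}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1077--1085.

\bibitem{Lie} J.~Liesen, \emph{When is the adjoint of a matrix a low degree rational function in the matrix?}, SIAM J. Matrix Anal. Appl. \textbf{29} (2007), 1171--1180.

\bibitem{LMMR} L.~Livshits, G.~MacDonald, L.W.~Marcoux and H.~Radjavi, \emph{Hilbert space operators with compatible off-diagonal corners}, J. Funct. Anal. \textbf{275} (2018), 892--925.

\bibitem{MRZ} L.W.~Marcoux, H.~Radjavi and Y.H.~Zhang, \emph{Normal operators with highly incompatible off-diagonal corners}, Studia Math., doi:10.4064/sm190819-13-2. Numbering refers to arXiv:1908.07024.

\bibitem{PT} A.I.~Popov and A.~Tcaciuc, \emph{Every operator has almost-invariant subspaces}, J. Funct. Anal. \textbf{265} (2013), 257--265.

\bibitem{Sch} A.~Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

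\bibitem{Wer} J.~Wermer, \emph{On invariant subspaces of normal operators}, Proc. Amer. Math. Soc. \textbf{3} (1952), 270--277.

\bibitem{Yak} D.V.~Yakubovich, \emph{Subnormal operators of finite type II. Structure theorems}, Rev. Mat. Iberoamericana \textbf{14} (1998), 623--681.

\end{thebibliography}

\end{document}
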